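\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title{The time-dilated solution of the NNLIF neuron model: A short proof of global well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the nonlinear noisy leaky integrate-and-fire (NNLIF) model, the firing rate can become infinite in finite time. For noise that grows with the firing rate, Dou and Zhou continued solutions past such times by dilating time. They proved that the resulting generalized solution is global when the connectivity $b$ is smaller than the distance between the firing and reset potentials, under extra conditions on the drift and on the tail of the initial density. We give a short, self-contained proof of their theorem, and it does not need these conditions. The dilated equation is reduced to a scalar Volterra equation, which one contraction argument solves on an arbitrary time interval. The lifespan is then estimated with one exponential test function, for both signs of $b$ at once. The proof uses no free boundary problem, continuation argument, relative entropy or Poincar\'e inequality.
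\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification:} 35Q84; 35Q92; 35B44; 45D05; 92B20}

\section{Introduction}

Mean-field equations for networks of spiking neurons can lose their classical solutions when many neurons fire together. One then wants a notion of solution that survives the event, together with a proof that it exists for all time. Dou and Zhou \cite{DZ} provided both for the NNLIF model with activity-dependent noise. The aim of this paper is a simpler proof of their well-posedness theorem.

\paragraph{1.1 Model description}
The NNLIF model \cite{BH,CCP} governs the density $p(v,t)$ of neurons with voltage $v$ below a threshold $V_F$:
\begin{equation}\label{eq:nnlif}
\begin{gathered}
\p_tp+\p_v\bigl[(-v+b_0+bN)p\bigr]=(a_0+a_1N)\p_{vv}p+N\delta_{v=V_R},\qquad v<V_F,\ t>0,\\
p(V_F,t)=0,\qquad N(t)=-(a_0+a_1N(t))\,\p_vp(V_F,t),\qquad p(v,0)=p_I(v).
\end{gathered}
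\end{equation}
Neurons that reach $V_F$ restart from $V_R<V_F$, and the firing rate $N$ is their flux. The connectivity $b$ is positive for an excitatory network and negative for an inhibitory one. Throughout, $b_0,b\in\R$ and $a_0,a_1>0$. The relation for $N$ has a finite non-negative solution only while $-\p_vp(V_F,t)<1/a_1$. When the slope reaches $1/a_1$, the firing rate blows up.

\paragraph{1.2 Literature review}
Blow-up was discovered by C\'aceres, Carrillo and Perthame \cite{CCP}. For $a_1>0$ it occurs with either sign of $b$ \cite{CPSS}. For $a_1=0$, classical solutions were constructed in \cite{CGGS} through a Stefan-like free boundary problem, and solutions beyond blow-up in \cite{DIRT} by probabilistic methods. Changes of time that resolve the blow-up were introduced independently in \cite{DZ} and, for a related model, in \cite{TW,ST}. They were extended to $a_1=0$ in \cite{DPSZ}. See \cite{CR} for a survey.

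The only proof of the theorem of \cite{DZ} that we know is the original one, which has two parts. The first part solves the dilated equation. It passes to a free boundary problem whose coefficients are defined through an auxiliary ODE, and then proves local existence, a continuation criterion and an a priori bound, referring to \cite{CGGS} for several steps. The second part shows that the lifespan in $t$ is infinite, by contradiction with the long time behavior of a linear limit equation. It combines relative entropy, Poincar\'e inequalities and super-solutions, and treats $b>0$ and $b\le0$ separately. The super-solutions are the source of the extra hypotheses.

\paragraph{1.3 Results and contributions}
We replace both parts. For the first, we keep the boundary fixed and write the solution with the Ornstein--Uhlenbeck kernel. The boundary slope then solves a Volterra equation with linear growth, and this is solved on any $[0,T]$ at once. For the second, we test the equation with $e^{-\lambda(V_F-v)}$ for a small $\lambda>0$. This takes a few lines and removes the extra hypotheses. In particular it confirms the conjecture, made after \cite[Theorem 2.2]{DZ}, that the drift conditions are unnecessary.

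The tools have a history. The closest precedent for the second part is the lifespan theorem of Dou, Perthame, Salort and Zhou \cite[Theorem 6.4]{DPSZ}, proved with a bounded test function for $a_1=0$ and $0<b<V_F-V_R$. A similar test function appears in \cite[Lemma 2.3]{CCP}, and the exponential, with a large exponent, is the multiplier in the blow-up proof of \cite[Theorem 2.2]{CCP}. As for the first part, Volterra equations for a boundary flux and the accompanying jump relation are classical \cite{Fr,BNR}, and they also underlie \cite{CGGS,DZ}. The whole-line form of the model is used in \cite{IRSS,DPSZ}. For $a_1=0$, Bhattacharya \cite[Sections 5--6]{Bh} uses its Gaussian representation and the symmetric derivative at the threshold, with kernel bounds like ours, to prove decay of the firing rate; existence there rests on \cite{CGGS}. The weighted norm in the contraction is Bielecki's \cite{Bi}. The definitions, and the counter-example for $b\ge V_F-V_R$, are those of \cite{DZ}. No result from these papers is used in the proofs below.

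Section \ref{sec:main} gives the definitions and the theorems. Section \ref{sec:tau} treats the dilated timescale and Section \ref{sec:t} the original one. Section \ref{sec:disc} contains some closing comments.

\section{The generalized solution and main results}\label{sec:main}

\subsection{Definition of the generalized solution}

Fix $c>0$ and put $a_c=a_0-ca_1$, $b_c=b_0-cb$. In the dilated time $d\tau=(N+c)dt$, with $\tN=1/(N+c)$, equation \eqref{eq:nnlif} formally becomes
\begin{equation}\label{eq:tau}
\begin{gathered}
\p_\tau\tp+\p_v\bigl[\bigl((b_c-v)\tN+b\bigr)\tp\bigr]=\ta\,\p_{vv}\tp+\ta J\delta_{v=V_R},\qquad v<V_F,\\
J=-\p_v\tp(V_F^-,\tau),\qquad \tN=\frac{(1-a_1J)_+}{a_0J+c(1-a_1J)_+},\qquad \ta=a_1+a_c\tN.
\end{gathered}
\end{equation}
A blow-up now corresponds to the harmless value $\tN=0$.

\begin{assumption}\label{as}
The datum $p_I$ is a continuous probability density on $(-\infty,V_F]$ with $p_I(V_F)=0$. It is $C^1$ on $(-\infty,V_R)\cup(V_R,V_F)$ and has finite one-sided derivatives at $V_R^\pm$ and $V_F^-$. Both $p_I$ and $p_I'$ tend to $0$ at $-\infty$.
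\end{assumption}

\begin{definition}\label{def:cl}
A classical solution of \eqref{eq:tau} on $[0,\bar\tau)$ is a pair $(\tp,\tN)$ with the following properties.
\begin{enumerate}
\item $\tp$ is continuous and non-negative on $(-\infty,V_F]\times[0,\bar\tau)$, is bounded in $L^1(dv)$, and is $C^{2,1}$ for $v\ne V_R,V_F$ and $\tau>0$.
\item For each $\tau$, the density $\tp$ has finite one-sided $v$-derivatives at $V_R^\pm$ and $V_F^-$, it vanishes at $V_F$, and $\tp,\p_v\tp\to0$ as $v\to-\infty$.
\item $\tN$ is continuous, $\tp(\cdot,0)=p_I$, and \eqref{eq:tau} holds, classically for $v\neq V_R$ and in distributions on $(-\infty,V_F)$.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{DZ}, where the $C^{2,1}$ regularity has to be read for $\tau>0$ because $p_I$ is only piecewise $C^1$. Note that $J$ is not assumed to be continuous or locally bounded.

\begin{definition}\label{def:gen}
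Let $(\tp,\tN)$ be a classical solution of \eqref{eq:tau} on $[0,\bar\tau)$ for some $c>0$. For $0\le t<\int_0^{\bar\tau}\tN$, put
\[
\tau(t)=\sup\Bigl\{\tau:\int_0^\tau\tN=t\Bigr\},\qquad p(\cdot,t)=\tp(\cdot,\tau(t)),\qquad N(t)=\frac1{\tN(\tau(t))}-c\in[0,+\infty].
\]
The pair $(p,N)$ is called a generalized solution of \eqref{eq:nnlif}.
\end{definition}

\subsection{Main results}

\begin{theorem}[Dilated timescale]\label{thm:tau}
Under Assumption \ref{as}, for all $b\in\R$ and $c>0$, equation \eqref{eq:tau} has a classical solution on $[0,+\infty)$. Every classical solution with the same datum is a restriction of it.
\end{theorem}

\begin{theorem}[Original timescale]\label{thm:t}
Under Assumption \ref{as}, equation \eqref{eq:nnlif} has a unique maximal generalized solution. Its lifespan is $T^*=\int_0^{\infty}\tN d\tau$, and neither the solution nor $T^*$ depends on $c$. Moreover:
\begin{enumerate}
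\item If $b\ge V_F-V_R$, then $T^*=0$ for some datum satisfying Assumption \ref{as}.
\item If $b<V_F-V_R$, then $T^*=+\infty$ for every such datum. More precisely, there is a constant $C_*$, independent of $p_I$, such that
\begin{equation}\label{eq:clock}
\tau_2-\tau_1\le C_*\Bigl(1+\int_{\tau_1}^{\tau_2}\tN d\tau\Bigr),\qquad 0\le\tau_1\le\tau_2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain Theorem 2.1, Proposition 2.1 and Theorem 2.2 of \cite{DZ}. There, $T^*=+\infty$ is proved for $0<b<V_F-V_R$ provided that $b_0-a_0b/a_1\le V_F$ and $p_I(v)e^{-bv/a_1}$ is bounded, and for $b\le0$ provided that $b_0\le V_F$.
\end{remark}

\section{Global well-posedness in the dilated timescale}\label{sec:tau}

We first normalize the diffusion coefficient, which also eliminates $c$. We then derive an integral equation for $J$, solve it, and show that it is equivalent to the PDE.

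\subsection{Normalization}

Put $L=V_F-V_R$, $\kappa=b_0-V_F-a_0b/a_1$ and $u_I(x)=p_I(V_F-x)$. On the half-line $x>0$, consider
\begin{equation}\label{eq:u}
\p_su=\A u+J\delta_{x=L},\qquad u(0,s)=0,\qquad J(s)=\p_xu(0^+,s),\qquad u(\cdot,0)=u_I,
\end{equation}
where $\A u=\p_{xx}u+\p_x(Bu)$ and
\begin{equation}\label{eq:coef}
B(x,s)=n(s)x+\mu(s),\qquad \mu=\frac b{a_1}+\kappa n,\qquad n=\frac{(1-a_1J_+)_+}{a_0}\in\Bigl[0,\frac1{a_0}\Bigr].
\end{equation}
Classical solutions are defined as in Definition \ref{def:cl}, with $n$ in place of $\tN$. They satisfy $J\ge0$, so the inner positive part matters only in the fixed point argument.

\begin{lemma}\label{lem:norm}
For each $c>0$, the substitution $x=V_F-v$, $ds=\ta\,d\tau$, $u(x,s)=\tp(v,\tau)$ is a bijection between classical solutions of \eqref{eq:tau} and of \eqref{eq:u}. The derivative $ds/d\tau$ lies between $a_1$ and $a_0/c$, and
\begin{equation}\label{eq:dt}
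\tN d\tau=n\,ds,\qquad \frac1{\tN}-c=\frac{1-a_0n}{a_1n}.
\end{equation}
\end{lemma}

\begin{proof}
If $n>0$, then $a_1J=1-a_0n$, and the second line of \eqref{eq:tau} gives
\[
\tN=\frac{a_1n}{1-a_cn},\qquad \ta=\frac{a_1}{1-a_cn}.
\]
These formulas also hold if $n=0$, and $1-a_cn$ lies between $1$ and $ca_1/a_0$. Hence $n$ is continuous exactly when $\tN$ is, the change of time is $C^1$ in both directions, and \eqref{eq:dt} holds. Dividing \eqref{eq:tau} by $\ta$ turns the drift into $(b_c-v)n+b(1-a_cn)/a_1=B$.
\end{proof}

\subsection{An integral equation for the boundary slope}

Fix $T<\infty$. Constants $C$ may depend on $T$, on $u_I$ and on the parameters, but not on $J$. Extend $u_I$ by zero to $x<0$. Since $u_I$ is bounded, and vanishes and has a right derivative at $0$,
\begin{equation}\label{eq:uI}
0\le(1+\xi)u_I(\xi)\le C\xi,\qquad \xi\ge0.
\end{equation}
Let $g(z,\sigma)=(4\pi\sigma)^{-1/2}e^{-z^2/4\sigma}$, with primes denoting $z$-derivatives. Thus $\p_\sigma g=g''$ and $|g^{(j)}|\le C\sigma^{-(j+1)/2}$ for $j\le3$.

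Let $J$ be any bounded Borel function on $[0,T]$, and define $n,\mu,B$ by \eqref{eq:coef}. For $0\le r<s\le T$, set
\[
\beta(s,r)=e^{-\int_r^sn},\qquad \alpha(s,r)=\int_r^s\beta(s,\rho)\mu(\rho)\,d\rho,\qquad \sigma(s,r)=\int_r^s\beta(s,\rho)^2d\rho.
\]
Since $0\le n\le1/a_0$,
\begin{equation}\label{eq:box}
C^{-1}\le\beta\le1,\qquad |\alpha|+1-\beta\le C(s-r),\qquad C^{-1}(s-r)\le\sigma\le s-r.
\end{equation}
The Ornstein--Uhlenbeck kernel
\[
K(x,s;\xi,r)=g(x+\alpha-\beta\xi,\sigma)
\]
is a probability density in $x$ and tends to $\delta_\xi$ as $s-r\to0$. When $n$ is continuous, direct differentiation gives
\begin{equation}\label{eq:K}
\p_sK=\A K,\qquad \p_rK+\p_{\xi\xi}K-B(\xi,r)\p_\xi K=0.
\end{equation}
We look for the solution on the whole line, with a source at $L$ and a sink at $0$:
\begin{equation}\label{eq:U}
U(x,s)=\int_0^\infty K(x,s;\xi,0)u_I(\xi)\,d\xi+\int_0^s\bigl[J_+(r)K(x,s;L,r)-J(r)K(x,s;0,r)\bigr]dr.
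\end{equation}
Differentiating formally at $x=0$ and doubling leads to
\begin{equation}\label{eq:Phi}
\Phi J(s)=2\int_0^\infty k(s;\xi,0)u_I(\xi)\,d\xi+2\int_0^s\bigl[J_+(r)k(s;L,r)-J(r)k(s;0,r)\bigr]dr,
\end{equation}
where $k(s;\xi,r)=g'(\alpha-\beta\xi,\sigma)$. We set $\Phi J(0)=u_I'(0^+)$. The integral equation will be $J=\Phi J$.

\begin{lemma}\label{lem:U}
Suppose that $n$ is continuous.
\begin{enumerate}
\item[(i)] $U$ is continuous on $\R\times[0,T]$ with $U(\cdot,0)=u_I$. It is $C^{2,1}$ for $x\ne0,L$ and $s>0$, and $\p_sU=\A U+J_+\delta_L-J\delta_0$ in distributions. As $|x|\to\infty$, $U\to0$ uniformly in $s$, and $\p_xU\to0$ for each $s>0$.
\item[(ii)] For $s>0$, we have $\p_xU(z,s)+\p_xU(-z,s)\to\Phi J(s)$ as $z\downarrow0$.
\item[(iii)] If $J$ is continuous, then for $s>0$ the one-sided limits of $\p_xU$ at $0$ and $L$ exist, and
\[
\p_xU(0^\pm,s)=\tfrac12\bigl(\Phi J(s)\pm J(s)\bigr),\qquad \p_xU(L^+,s)-\p_xU(L^-,s)=-J_+(s).
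\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first term of \eqref{eq:U} is a Gaussian mollification of $u_I\in C_0(\R)$, up to an affine change of variable that tends to the identity as $s\to0$. The other terms have the form $W=\int_0^sf(r)K(x,s;\xi,r)dr$, with $f$ bounded and $\xi\in\{0,L\}$. Here $K\le C(s-r)^{-1/2}$. Away from $x=\xi$, the kernel and its derivatives $\p_x,\p_{xx},\p_s$ are bounded, vanish as $r\to s$, and have Gaussian decay in $x$. Together with \eqref{eq:K}, this gives (i).

For (ii) and (iii), only the behavior of $W$ near $x=\xi$ needs attention. We have $\p_xK(\xi+z,s;\xi,r)=g'(z+d,\sigma)$ with $d=\alpha+(1-\beta)\xi$, and by \eqref{eq:box}
\begin{equation}\label{eq:shift}
|g'(z+d,\sigma)-g'(z,\sigma)|\le C|d|\sigma^{-3/2}\le C(s-r)^{-1/2},\qquad z\in\R.
\end{equation}
Since $g'(0,\sigma)=0$, dominated convergence yields, as $z\to0$,
\[
\p_xW(\xi+z,s)=\int_0^sf(r)\,\p_xK(\xi,s;\xi,r)\,dr+R(z)+o(1),\qquad R(z)=\int_0^sf(r)g'(z,\sigma)\,dr.
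\]
The function $R$ is odd, which proves (ii). In $R$, take $\sigma$ as the variable of integration, using $\p_r\sigma=-\beta^2$, which tends to $-1$ as $r\to s$. For $z>0$, the measure $-2g'(z,\sigma)d\sigma$ is a probability measure on $(0,\infty)$, and it concentrates at $\sigma=0$ as $z\downarrow0$. So $R(0^\pm)=\mp f(s)/2$ for continuous $f$, which proves (iii).
\end{proof}

\subsection{Solving the integral equation}

\begin{proposition}\label{prop:fix}
The equation $J=\Phi J$ has exactly one bounded Borel solution on $[0,T]$, and this solution is continuous.
\end{proposition}

\begin{proof}
\emph{Step 1: Growth.} Take $z=-\xi$ in \eqref{eq:shift}. Since $g'(0,\sigma)=0$ and $g'(-L,\sigma)$ is bounded, we get $|k(s;\xi,r)|\le C(s-r)^{-1/2}$ for $\xi\in\{0,L\}$. For any triple $(\beta,\alpha,\sigma)$ satisfying \eqref{eq:box} with $r=0$, the bound \eqref{eq:uI} and scaling give
\begin{equation}\label{eq:init}
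\int_0^\infty|g^{(j)}(\alpha-\beta\xi,\sigma)|(1+\xi)u_I(\xi)\,d\xi\le C(\sqrt\sigma+|\alpha|)\sigma^{-j/2}\le Cs^{(1-j)/2},\qquad j=1,2,3.
\end{equation}
Therefore
\begin{equation}\label{eq:growth}
|\Phi J(s)|\le C_0+C_0\int_0^s\frac{|J(r)|}{\sqrt{s-r}}\,dr,
\end{equation}
with $C_0$ independent of $J$. The same bounds show that $\Phi J$ is continuous for $s>0$. It is also continuous at $s=0$, because the first term of \eqref{eq:Phi} equals
\[
2\int_0^\infty g'\Bigl(\frac\alpha{\sqrt\sigma}-\beta y,1\Bigr)\frac{u_I(\sqrt\sigma y)}{\sqrt\sigma}\,dy\ \longrightarrow\ 2u_I'(0^+)\int_0^\infty y\,g'(-y,1)\,dy=u_I'(0^+).
\]

\emph{Step 2: Differences.} Given $J_1$ and $J_2$, fix $s$ and put $D(r)=\int_r^s|J_1-J_2|$. Since $n$ is a bounded Lipschitz function of $J$,
\[
|\beta_1-\beta_2|+|\alpha_1-\alpha_2|\le CD(r),\qquad |\sigma_1-\sigma_2|\le C(s-r)D(r).
\]
The bounds \eqref{eq:box} hold along the segment joining the two triples. Hence $|k_1-k_2|$ is at most $CD(r)$ times the average of $(1+\xi)|g''|+(s-r)|g'''|$ along that segment. By the bounds on $g^{(j)}$ and by \eqref{eq:init},
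\[
|k_1-k_2|(s;\xi,r)\le\frac{CD(r)}{(s-r)^{3/2}}\quad(\xi=0,L),\qquad \int_0^\infty|k_1-k_2|(s;\xi,0)\,u_I(\xi)\,d\xi\le\frac{CD(0)}{\sqrt s}.
\]
Both $s^{-1/2}D(0)$ and, by Fubini's theorem, $\frac12\int_0^s(s-r)^{-3/2}D(r)dr$ are at most $\int_0^s(s-r)^{-1/2}|J_1-J_2|dr$. So
\begin{equation}\label{eq:lip}
|\Phi J_1(s)-\Phi J_2(s)|\le C\bigl(1+\sup|J_2|\bigr)\int_0^s\frac{|J_1-J_2|(r)}{\sqrt{s-r}}\,dr.
\end{equation}

\emph{Step 3: Contraction.} The norms $\|J\|_\gamma=\sup_{[0,T]}e^{-\gamma s}|J(s)|$, $\gamma>0$, are all equivalent. In $\|\cdot\|_\gamma$, convolution with $s^{-1/2}$ has norm at most $\sqrt{\pi/\gamma}$. By \eqref{eq:growth}, $\Phi$ maps the closed bounded set $\{\|J\|_{\gamma_0}\le2C_0\}$ into itself when $\gamma_0=4\pi C_0^2$. By \eqref{eq:lip}, on any bounded set $\Phi$ is a contraction for $\|\cdot\|_\gamma$ once $\gamma$ is large. This gives existence and uniqueness. The solution is continuous by Step 1.
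\end{proof}

\subsection{Back to the PDE. Proof of Theorem \ref{thm:tau}}

We first record the weak form of \eqref{eq:u}. It gives uniqueness here and the lifespan in Section \ref{sec:t}.

\begin{lemma}\label{lem:weak}
Let $u$ be a classical solution of \eqref{eq:u} on an interval containing $[0,T]$. Then $J$ is a bounded Borel function on $[0,T]$. Let $\phi\in C^{2,1}([0,\infty)\times[0,T])$ be such that $\phi$, $\p_s\phi$, $(1+x)\p_x\phi$ and $\p_{xx}\phi$ are bounded. Then for $0\le s_1\le s_2\le T$,
\begin{equation}\label{eq:weak}
\Bigl[\int_0^\infty\phi u\,dx\Bigr]_{s_1}^{s_2}=\int_{s_1}^{s_2}\Bigl(\int_0^\infty(\p_s\phi+\p_{xx}\phi-B\p_x\phi)u\,dx+J\bigl(\phi(L,s)-\phi(0,s)\bigr)\Bigr)ds.
\end{equation}
In particular, $u$ has mass one.
\end{lemma}

\begin{proof}
On $[0,L/2]\times[0,T]$, take $\omega>\sup|B|$. Then $\bar u=Me^{s/a_0}(1-e^{-\omega x})$ satisfies $\p_s\bar u\ge\A\bar u$. For large $M$ it dominates $u$ on the parabolic boundary, by \eqref{eq:uI} and the continuity of $u$. The maximum principle gives $0\le u\le M'x$ on this rectangle, for some $M'$. So $J=\lim_{x\downarrow0}u/x$ is bounded and Borel.

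If $\phi$ has compact support in $x>0$, then \eqref{eq:weak} is the equation in distributions. A cutoff at $x\sim R$ produces error terms bounded by a constant times $\iint_{x\ge R}u$, which tends to $0$ as $R\to\infty$. Near $0$ use the cutoff $\chi(x/\eps)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The terms containing $\chi'$ are $O(\eps)$. The term containing $\chi''$ is
\[
\int_1^2\phi(\eps y,s)\frac{u(\eps y,s)}\eps\chi''(y)\,dy\ \longrightarrow\ \phi(0,s)J(s)\int_1^2y\chi''(y)\,dy=-\phi(0,s)J(s),
\]
and it is bounded uniformly in $s$ and $\eps$. This proves \eqref{eq:weak}. Taking $\phi=1$ gives the mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
By Lemma \ref{lem:norm} it is enough to treat \eqref{eq:u}.

\emph{Uniqueness.} Let $u$ be a classical solution, extended by zero to $x<0$, and build $K$ and $U$ from its slope $J\ge0$. For $f\in C_c^\infty(\R)$, apply \eqref{eq:weak} on $[0,s]$ to $\phi(\xi,r)=\int K(x,s;\xi,r)f(x)dx$. This function solves the backward equation in \eqref{eq:K} and equals $f$ at $r=s$. We obtain $\int fu(\cdot,s)=\int fU(\cdot,s)$, so $u=U$ on $\R$. As $u$ vanishes for $x<0$, Lemma \ref{lem:U}(ii) gives $J=\Phi J$. By Proposition \ref{prop:fix}, the datum determines $J$, and hence $u$.

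\emph{Existence.} The fixed points of Proposition \ref{prop:fix} for different $T$ agree, by uniqueness. They define a continuous $J$ on $[0,\infty)$. Define $U$ by \eqref{eq:U}. Lemma \ref{lem:U}(iii) gives, for $s>0$,
\begin{equation}\label{eq:slopes}
\p_xU(0^-,s)=0,\qquad \p_xU(0^+,s)=J(s),\qquad \p_xU(L^+,s)\le\p_xU(L^-,s).
\end{equation}
We claim that $U=0$ for $x\le0$ and $U\ge0$ for $x\ge0$.

Fix $T$. For $\xi\in\{0,L\}$, let $\psi=e^{-|x-\xi|}$ and $\Lambda=\sup_{[0,T]}(1+n+|B(\xi,\cdot)|)$. Since $n\ge0$, we have $\A\psi\le\Lambda\psi$ for $x\ne\xi$. Hence, for $\eps>0$, the functions $w_\pm=\pm e^{-\Lambda s}U+\eps\psi$ satisfy
\[
\p_sw_\pm-\p_{xx}w_\pm-B\p_xw_\pm+(\Lambda-n)w_\pm\ge0,\qquad x\ne0,L,\quad 0<s\le T.
\]
As $\Lambda>n$, they have no negative minimum at such a point. They also tend to $0$ as $|x|\to\infty$, uniformly in $s$, so a negative infimum over a closed half-line times $[0,T]$ would be attained.
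\begin{itemize}
\item On $x\le0$, take $\xi=0$. Then $w_\pm>0$ at $s=0$. For $s>0$ we have $\p_xw_\pm(0^-,s)=\eps>0$, which excludes a minimum at $x=0$. So $w_\pm\ge0$, and letting $\eps\to0$ gives $U=0$.
\item On $x\ge0$, take $\xi=L$. Then $w_+>0$ at $s=0$, and also at $x=0$ by the previous case. By \eqref{eq:slopes}, $\p_xw_+$ jumps down by at least $2\eps$ at $x=L$, which excludes a minimum there. So $w_+\ge0$, and $U\ge0$.
\end{itemize}
This proves the claim. It follows that $U(0,s)=0$ and $J=\p_xU(0^+,s)\ge0$. Thus $J_+=J$, and integrating \eqref{eq:U} over $\R$ shows that $U$ has mass one. With Lemma \ref{lem:U} and Assumption \ref{as}, the restriction of $U$ to $x\ge0$ is a global classical solution of \eqref{eq:u}.
\end{proof}

\section{The original timescale: Global solutions versus eternal blow-up}\label{sec:t}

We now prove Theorem \ref{thm:t}. Let $u$ be the global solution of \eqref{eq:u}. By Lemma \ref{lem:norm} and Theorem \ref{thm:tau}, every generalized solution, for any $c>0$, is a restriction of
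\[
p(v,t)=u(V_F-v,s(t)),\qquad N(t)=\frac{1-a_0n(s(t))}{a_1n(s(t))},\qquad s(t)=\sup\Bigl\{s:\int_0^sn=t\Bigr\}.
\]
This pair is itself a generalized solution, defined for $t<T^*=\int_0^\infty n\,ds=\int_0^\infty\tN d\tau$. Since \eqref{eq:u} does not contain $c$, the first assertions of the theorem follow.

\subsection{The case $b\ge V_F-V_R$}

\begin{proof}[Proof of Theorem \ref{thm:t}-(1)]
We use the steady state found in \cite[Proposition 4.1]{DZ}. With $\omega=b/a_1>0$, let
\[
u_\infty(x)=\frac1L\bigl(e^{-\omega(x-L)_+}-e^{-\omega x}\bigr),\qquad x\ge0.
\]
This is a probability density, and $u_\infty(V_F-v)$ satisfies Assumption \ref{as}. Its slope at $0$ is $J=\omega/L$, and $u_\infty'+\omega u_\infty=J\mathbf 1_{x<L}$. Since $a_1J=b/L\ge1$, we have $n=0$ and $B=\omega$. So $u_\infty$ is a stationary solution of \eqref{eq:u}, and for this datum $T^*=0$.
\end{proof}

\subsection{The case $b<V_F-V_R$}

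\begin{proof}[Proof of Theorem \ref{thm:t}-(2)]
Let $\phi=e^{-\lambda x}$ with $\lambda>0$. On $x\ge0$ we have $0<\phi\le1$ and $\lambda x\phi\le1$, so
\[
\phi''-B\phi'=\Bigl(\lambda^2+\frac{\lambda b}{a_1}+\lambda(x+\kappa)n\Bigr)\phi\le\lambda^2+\frac{\lambda b_+}{a_1}+(1+\lambda|\kappa|)\,n.
\]
Since $u$ is a probability density, the left side of \eqref{eq:weak} is at least $-1$. Hence
\[
(1-e^{-\lambda L})\int_{s_1}^{s_2}J\,ds\le1+\Bigl(\lambda^2+\frac{\lambda b_+}{a_1}\Bigr)(s_2-s_1)+(1+\lambda|\kappa|)\int_{s_1}^{s_2}n\,ds.
\]
By \eqref{eq:coef}, $a_1J\ge1-a_0n$. Multiplying by $a_1$ and inserting this bound, we get
\begin{equation}\label{eq:key}
\eta\,(s_2-s_1)\le a_1+\bigl(a_0+a_1+a_1\lambda|\kappa|\bigr)\int_{s_1}^{s_2}n\,ds,\qquad \eta=1-e^{-\lambda L}-\lambda b_+-a_1\lambda^2.
\end{equation}
Now $\eta=\lambda(L-b_+)+O(\lambda^2)$, which is positive for small $\lambda$ because $b_+<L$. Letting $s_2\to\infty$ gives $T^*=\int_0^\infty n\,ds=+\infty$. Finally, \eqref{eq:key} and Lemma \ref{lem:norm} give \eqref{eq:clock}.
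\end{proof}

\section{Discussion}\label{sec:disc}

The estimate \eqref{eq:key} also bounds the duration of each blow-up when $b<L$. The choice $\lambda=(L-b_+)/(L^2+2a_1)$ gives $\eta\ge\frac12(L-b_+)^2/(L^2+2a_1)$. On an interval where $\tN=0$ we have $n=0$ and $ds=a_1d\tau$, so its length in the dilated timescale satisfies
\[
\Delta\tau\le\frac1\eta\le\frac{2(L^2+2a_1)}{(L-b_+)^2}.
\]
This bound does not depend on the datum, on $b_0$ or on $a_0$.

Two features of the model carry the proof. The coefficient $n$ is a bounded Lipschitz function of $J$, which is where $a_1>0$ is needed, and this makes the Volterra equation globally solvable. The drift is affine, which makes the kernel explicit. The second feature is not needed in the lifespan estimate, where the drift enters only through an upper bound on $Be^{-\lambda x}$.

\end{document}
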